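\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\dd}{{\rm d}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{A Short Proof of the Diffusion Limit in the Online Increasing Subsequence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gnedin and Seksenbayev showed that the running maximum and the length of an increasing subsequence, selected online by an optimal or near-optimal strategy, jointly converge to a Gaussian diffusion. We give a short proof of their theorem. One nonnegative submartingale shows that the selection process is uniformly close to a fixed bounded linear transform of a compound Poisson process. The limit then follows from the classical invariance principle. The argument covers the closed time interval at once and does not use the value function.
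\end{abstract}

\section{Introduction}

In the Poisson version of the problem of Samuels and Steele \cite{SS}, independent marks, uniform on $[0,1]$, arrive at rate $\nu$ during the time interval $[0,1]$. A mark is accepted or discarded on arrival, and the accepted marks must form an increasing sequence. The aim is to accept as many as possible on average. Write $L(t)$ for the number of marks accepted by time $t$, and $X(t)$ for the largest of them, with $X(0)=L(0)=0$.

The maximum of $\E L(1)$ is asymptotic to $\sqrt{2\nu}$ \cite{SS}, with a logarithmic second term \cite{BD1,GS1}. Bruss and Delbaen \cite{BD2} obtained a Brownian limit for $X$ and $L$ centred by their random compensators. Gnedin and Seksenbayev \cite{GS2} (see also \cite{GS3}) treated the deterministic centring
\begin{equation}\label{scale}
\tX(t):=\nu^{1/4}(X(t)-t),\qquad \tL(t):=\nu^{1/4}\left(\frac{L(t)}{\sqrt{2\nu}}-t\right),\qquad t\in[0,1].
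\end{equation}
For a class of strategies containing the optimal one, they proved that $(\tX,\tL)$ converges to a Gaussian diffusion whose first component is a Brownian bridge. This is Theorem~\ref{main} below.

The difficulty is that the drift has a pole at $t=1$. The proof in \cite{GS2} first establishes convergence on $[0,1-h]$, by expanding generators on a core of test functions. Near $t=1$ it rescales the running maximum and traps it between two reflected processes, each with its own limit theorem. The length is then controlled through an expansion of the value function, adapted from \cite{GS1}. We know of no other approach to the functional theorem. The recent central limit theorems of Arlotto, Kuo and Xie \cite{AKX} concern the terminal count in a discrete-time knapsack problem, and rest on bounds for the derivative of a value function.

The proof given here needs none of these steps. Its only substantial calculation is the drift of $(\sqrt{1-t}-\sqrt{1-X(t)})^2$, which shows that the acceptance window is nearly constant in mean square (Lemma~\ref{sub}). Hence $(\tX,\tL)$ differs from a compound Poisson process essentially by one scalar drift term (Lemma~\ref{compare}). That term solves a linear equation whose solution operator has norm one, in spite of the pole (Lemma~\ref{linear}). The outside tools are the mean and variance of Poisson integrals, Doob's inequalities, the invariance principle and the continuous mapping theorem.

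Several ingredients come from earlier work. The square-root scale goes back to \cite{SS}, and the process $\sqrt{\nu(1-t)(1-X(t))}$ is central to \cite{GS1}. Arlotto, Wei and Xie \cite{AWX} used such a square root as an approximate value function to get a logarithmic optimality gap. The mean-square deviation of the window appears in \cite{BD2}, and the coupling of strategies in Section~2 is that of \cite{GS2}. The positivity used in Lemma~\ref{compare} is a pathwise form of the Lagrange multiplier argument for $\E L(1)\le\sqrt{2\nu}$ (see \cite{GS1}, Section~2). Passing to the limit through the solution map of an integral equation is a standard device in queueing theory \cite{PTW}. What we add is the submartingale of Lemma~\ref{sub}, and its use to linearise the problem uniformly on $[0,1]$.

\vskip0.2cm
{\it Notation.} Dependence on $\nu\geq1$ is suppressed, and limits are taken as $\nu\to\infty$. We write $\|\cdot\|$ for the supremum norm on $[0,1]$, and $U\approx V$ if $\|U-V\|\to0$ in probability. The arrow $\Rightarrow$ means weak convergence in the Skorokhod space $D([0,1],{\mathbb R}^2)$. Constants $c,c_0$ do not depend on $\nu$.

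\section{Selection strategies}

A strategy is specified by a measurable control $\psi$ with $0\le\psi(t,x)\le 1-x$. It accepts a mark $x'$ arriving at time $t$ when $0<x'-X(t-)\le\psi(t,X(t-))$. Thus $(X,L)$ jumps by $(u,1)$ at rate $\nu\,\dd u$, for $0<u\le\psi(t,X(t-))$.

We measure increments in units of $\sqrt{2/\nu}$, so that the acceptance window has size
$$a(t):=\sqrt{\nu/2}\;\psi(t,X(t-)).$$
Let $\Pi$ be a Poisson random measure on $[0,1]\times{\mathbb R}_+$ with intensity $\sqrt{2\nu}\,\dd s\,\dd y$, and consider the equations
\begin{equation}\label{knap}
X(t)=\sqrt{2/\nu}\int_0^t\!\int_0^{a(s)}y\,\Pi(\dd s\,\dd y),\qquad L(t)=\int_0^t\!\int_0^{a(s)}\Pi(\dd s\,\dd y).
\end{equation}
They involve finitely many atoms and are solved one atom at a time. The solution has the jump rates just described, so we take it as our realisation of $(X,L)$. This is the knapsack form of the problem \cite{CFW,GS2}.

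Recall that if $f(s,y)$ is predictable, bounded, and zero for $y$ above some constant, then
\begin{equation}\label{poisson}
\int_0^t\!\int_0^\infty f(s,y)\,\{\Pi(\dd s\,\dd y)-\sqrt{2\nu}\,\dd s\,\dd y\}
\end{equation}
is a martingale with mean zero and variance $\sqrt{2\nu}\;\E\int_0^t\int_0^\infty f^2\,\dd y\,\dd s$ (\cite{JS}, Chapter~II).

\subsection{The stationary strategy}

Let $(X^\circ,L^\circ)$ be given by (\ref{knap}) with the same $\Pi$ and with $a\equiv1$, ignoring the constraint $X^\circ\le1$. Normalise it as in (\ref{scale}). The pair $(\sqrt{2\nu}X^\circ,L^\circ)$ is a compound Poisson process with rate $\sqrt{2\nu}$ and jumps distributed as $\xi=(2U,1)$, where $U$ is uniform on $[0,1]$.

The invariance principle says that a centred compound Poisson process with rate $\lambda\to\infty$ and a fixed square-integrable jump $\xi$, divided by $\sqrt\lambda$, converges weakly to a Brownian motion with covariance matrix $\E\,\xi^T\xi$ (\cite{JS}, Chapter~VII). Therefore
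\begin{equation}\label{donsker}
(\tX^\circ,\tL^\circ)\Rightarrow(W_1,W_2),
\end{equation}
where $(W_1,W_2)$ is a centred Brownian motion with covariance matrix, per unit time,
$$\boldsymbol\Sigma=\frac1{\sqrt2}\begin{pmatrix}4/3&1\\1&1\end{pmatrix}.$$

\subsection{Self-similar strategies}

We work under the hypothesis of \cite{GS2}.

\vskip0.2cm
\noindent{\bf Assumption.} {\it For some measurable $\delta:{\mathbb R}_+\to[0,1]$,}
\begin{equation}\label{ass}
\psi(t,x)=(1-x)\,\delta(\nu(1-t)(1-x)),\qquad \delta(z)=\sqrt{2/z}+O(z^{-1}),\quad z\to\infty.
\end{equation}

The optimal strategy satisfies (\ref{ass}). Indeed, by \cite{GS1} (Sections 3, 5 and 7) its control has this form, with $\delta(z^2)=2\theta^*(z)/z-(\theta^*(z)/z)^2$ and $\theta^*(z)=2^{-1/2}+O(z^{-1})$. As in \cite{GS2}, we quote this fact to place the optimal strategy in the class. It has no other role in the proof.

Almost surely $X$ stays below $1$. For $t,x\in[0,1)$ put
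$$z:=\nu(1-t)(1-x),\qquad r:=\sqrt{\frac{1-x}{1-t}},\qquad \theta:=\sqrt{z/2}\;\delta(z).$$
In state $(t,x)$ the window is then $a=r\theta$. By (\ref{ass}) and $0\le\delta\le1$, we have $|\theta-1|+\delta(z)\le c_0\min(1,z^{-1/2})$ for all $z>0$. In particular $\theta$ is bounded. Multiplying by $r$ gives a bound free of $x$,
\begin{equation}\label{err}
r|\theta-1|+r\delta(z)\le e(t):=c_0\min\left(\frac1{\sqrt{1-t}},\,\frac1{\sqrt\nu\,(1-t)}\right).
\end{equation}
All errors below are controlled by
\begin{equation}\label{eta}
\eta:=\int_0^1e(t)\,\dd t=c_0\,\frac{2+\log\nu}{\sqrt\nu}=o(\nu^{-1/4}).
\end{equation}

\section{A submartingale}

We measure the distance from the diagonal by
$$h(t,x):=\left(\sqrt{1-t}-\sqrt{1-x}\right)^2,\qquad H(t):=h(t,X(t)).$$

\begin{lemma}\label{sub}
The process
$$N(t):=H(t)+\int_0^t(a(s)-1)^2\,\dd s,\qquad t\in[0,1],$$
is a submartingale with $\E N(1)\le c\eta$. Consequently,
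\begin{equation}\label{small}
\E\int_0^1(a(s)-1)^2\,\dd s\le c\eta\qquad\text{and}\qquad \nu^{1/4}H\approx0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial h/\partial t=r-1$. The running maximum jumps from $x$ to $x+(1-x)v$ at rate $\nu(1-x)\,\dd v$, for $0<v\le\delta(z)$. Such a jump changes $h$ by
$$-(1-x)v+2(1-t)\,r\,(1-\sqrt{1-v})=(1-t)\left\{(r-r^2)v+r(1-\sqrt{1-v})^2\right\}.$$
Since $z\int_0^{\delta(z)}v\,\dd v=\theta^2$, the drift of $H$ in state $(t,x)$ equals
$$r-1+(r-r^2)\theta^2+rz\int_0^{\delta(z)}(1-\sqrt{1-v})^2\,\dd v=-(r\theta-1)^2+R(t,x),$$
where
$$R(t,x):=r(\theta-1)^2+rz\int_0^{\delta(z)}(1-\sqrt{1-v})^2\,\dd v.$$
From $0\le1-\sqrt{1-v}\le v$, the boundedness of $\theta$, and (\ref{err}),
$$0\le R(t,x)\le r(\theta-1)^2+\tfrac23\,\theta^2\,r\delta(z)\le c\,e(t).$$
The function $h$ is bounded, and absolutely continuous in $t$ on the closed interval. So compensating the jumps of $H$ as in (\ref{poisson}), and recalling that $a=r\theta$, shows that $N(t)-\int_0^tR(s,X(s))\,\dd s$ is a martingale on $[0,1]$. It starts at $0$. Thus $N$ is a submartingale with $\E N(1)\le c\eta$, which gives the first part of (\ref{small}). As $0\le H\le N$, Doob's maximal inequality and (\ref{eta}) yield, for every $\varepsilon>0$,
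\[
\prob(\nu^{1/4}\|H\|>\varepsilon)\le c\,\nu^{1/4}\eta/\varepsilon\to0.\qedhere
\]
\end{proof}

\section{Linearisation}

\subsection{Comparison with the stationary strategy}

\begin{lemma}\label{compare}
Let $A(t):=\nu^{1/4}\int_0^t(1-a(s))\,\dd s$. Then
$$\tL\approx\tL^\circ-A\qquad\text{and}\qquad\tX\approx\tX^\circ-2A.$$
\end{lemma}

\begin{proof}
The two acceptance rules differ by $f(s,y):={\bf 1}(y\le a(s))-{\bf 1}(y\le1)$. Observe that $(y-1)f\ge0$, and that
$$\int_0^\infty f\,\dd y=a-1,\qquad \int_0^\infty f^2\,\dd y=|a-1|,\qquad \int_0^\infty(y-1)f\,\dd y=\tfrac12(a-1)^2.$$
The process $M:=\tL-\tL^\circ+A$ is the martingale (\ref{poisson}) multiplied by $\nu^{1/4}/\sqrt{2\nu}$. By Doob's $L^2$ inequality, the Cauchy--Schwarz inequality and (\ref{small}),
$$\E\|M\|^2\le4\,\E M(1)^2=2\sqrt2\;\E\int_0^1|a(s)-1|\,\dd s\le\sqrt{8c\eta}\to0.$$
This is the first claim. Next, by (\ref{knap}),
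$$(\tX-\tX^\circ)(t)-2(\tL-\tL^\circ)(t)=\nu^{1/4}\sqrt{2/\nu}\int_0^t\!\int_0^\infty(y-1)f(s,y)\,\Pi(\dd s\,\dd y).$$
The integrand is nonnegative, so the norm of this process is its value at $t=1$. That value has mean $\nu^{1/4}\,\E\int_0^1(a-1)^2\,\dd s\le c\,\nu^{1/4}\eta\to0$. Hence $\tX-\tX^\circ\approx2(\tL-\tL^\circ)\approx-2A$.
\end{proof}

\subsection{The linear equation}

For $w\in D[0,1]$ define
$$Kw(t):=(1-t)\int_0^t\frac{w(s)}{(1-s)^2}\,\dd s\quad(t<1),\qquad Kw(1):=w(1-).$$

\begin{lemma}\label{linear}
The function $Kw$ is continuous on $[0,1]$, and $\|Kw\|\le\|w\|$. Moreover, $b=Kw$ is the only continuous function on $[0,1]$ such that
\begin{equation}\label{lin}
b(t)=\int_0^t\frac{w(s)-b(s)}{1-s}\,\dd s,\qquad t<1.
\end{equation}
\end{lemma}

\begin{proof}
The measure $(1-t)(1-s)^{-2}\,\dd s$ on $[0,t]$ has total mass $t$, which gives the norm bound. As $t\to1$ its mass on any fixed $[0,s_0]$ with $s_0<1$ vanishes, so $Kw(t)\to w(1-)$. Finally, (\ref{lin}) holds if and only if $b$ is locally absolutely continuous on $[0,1)$, $b(0)=0$, and $(b(t)/(1-t))'=w(t)/(1-t)^2$ almost everywhere.
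\end{proof}

\section{Main result}

With $(W_1,W_2)$ as in (\ref{donsker}), the limit diffusion is defined by
\begin{equation}\label{sde}
\dd Y_1(t)=-\frac{Y_1(t)}{1-t}\,\dd t+\dd W_1(t),\qquad \dd Y_2(t)=-\frac{Y_1(t)}{2(1-t)}\,\dd t+\dd W_2(t),
\end{equation}
and $Y_1(0)=Y_2(0)=0$. The first equation is (\ref{lin}) with $w=W_1$ and $b=W_1-Y_1$, and the second says that $Y_2=W_2-b/2$. So (\ref{sde}) has exactly one solution continuous on $[0,1]$, namely the Gaussian process
$$(Y_1,Y_2)=\Phi(W_1,W_2),\qquad\text{where}\quad\Phi(w_1,w_2):=\left(w_1-Kw_1,\;w_2-\tfrac12Kw_1\right).$$
Integration by parts turns $Y_1(t)$ into $(1-t)\int_0^t(1-s)^{-1}\dd W_1(s)$, the usual representation of a Brownian bridge.

\begin{thm}[Gnedin and Seksenbayev \cite{GS2}]\label{main}
For every strategy satisfying {\rm(\ref{ass})}, and in particular for the optimal strategy,
$$(\tX,\tL)\Rightarrow(Y_1,Y_2)\qquad\text{in }D([0,1],{\mathbb R}^2),\quad\text{as }\nu\to\infty.$$
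\end{thm}

\begin{proof}
Let $r(s)$ be the value of $r$ at $(s,X(s))$, and set
$$B(t):=2\nu^{1/4}\int_0^t(1-r(s))\,\dd s,\qquad w:=\tX+\nu^{1/4}H+B.$$
Since $0\le r(s)\le(1-s)^{-1/2}$, the process $B$ is continuous on $[0,1]$. By (\ref{err}), $|a(s)-r(s)|\le e(s)$ outside the jump times, so $\|B-2A\|\le2\nu^{1/4}\eta\to0$. Lemmas~\ref{sub} and~\ref{compare} now give $w\approx\tX^\circ$.

Expanding the square in $h$ gives the identity $x-t+h(t,x)=2(1-t)(1-r)$. Along the path it reads
$$\frac{w(s)-B(s)}{1-s}=2\nu^{1/4}(1-r(s)).$$
Thus $B$ solves (\ref{lin}) exactly, and Lemma~\ref{linear} yields $2A\approx B=Kw\approx K\tX^\circ$. Substituting in Lemma~\ref{compare}, we obtain
\begin{equation}\label{approx}
(\tX,\tL)\approx\Phi(\tX^\circ,\tL^\circ).
\end{equation}
The map $\Phi$ is Lipschitz in the supremum norm. Skorokhod convergence to a continuous limit is uniform, so $\Phi$ is Skorokhod-continuous at every continuous path. By (\ref{donsker}) and the continuous mapping theorem, the right side of (\ref{approx}) converges weakly to $\Phi(W_1,W_2)$. Hence so does the left side.
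\end{proof}

\section{Complements}

The following observations are not needed for the theorem.

\subsection{The optimality gap}

By (\ref{knap}), $\E X(1)=\E\int_0^1a^2\,\dd s$ and $\E L(1)=\sqrt{2\nu}\;\E\int_0^1a\,\dd s$. Since $H(1)=1-X(1)$, it follows that
$$\sqrt{2\nu}-\E L(1)=\sqrt{\nu/2}\;\E N(1).$$
So Lemma~\ref{sub} also recovers the known bounds $0\le\sqrt{2\nu}-\E L(1)=O(\log\nu)$ for every strategy satisfying (\ref{ass}).

\subsection{A weaker assumption}

Theorem~\ref{main} remains true if the remainder $O(z^{-1})$ in (\ref{ass}) is relaxed to $o(z^{-3/4})$. Indeed, the proof used the asymptotics of $\delta$ only to know that $\theta$ is bounded, and that the left side of (\ref{err}) has a deterministic bound $e(t)$ with integral $o(\nu^{-1/4})$. Under the weaker condition $\theta$ is still bounded, and for each $\kappa>0$ there is a constant $c_\kappa$ with
$$|\theta-1|+\delta(z)\le c_\kappa\min(1,z^{-1/2})+\kappa z^{-1/4},\qquad z>0.$$
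Since $rz^{-1/4}\le\nu^{-1/4}(1-t)^{-3/4}$, we get a bound $e(t)$ with integral
$$c_\kappa\,\nu^{-1/2}(2+\log\nu)+4\kappa\,\nu^{-1/4}.$$
This is $o(\nu^{-1/4})$ when $\kappa=\kappa(\nu)$ tends to $0$ slowly enough.

\begin{thebibliography}{99}

\bibitem{AKX} A. Arlotto, Y.-T. Kuo and X. Xie (2026). Reoptimization in the dynamic and stochastic knapsack problem: from near-optimality to distributional equivalence. arXiv:2611.37827.

\bibitem{AWX} A. Arlotto, Y. Wei and X. Xie (2018). An adaptive $O(\log n)$-optimal policy for the online selection of a monotone subsequence from a random sample. {\it Random Structures Algorithms} {\bf 52}, 41--53.

\bibitem{BD1} F.T. Bruss and F. Delbaen (2001). Optimal rules for the sequential selection of monotone subsequences of maximum expected length. {\it Stochastic Process. Appl.} {\bf 96}, 313--342.

\bibitem{BD2} F.T. Bruss and F. Delbaen (2004). A central limit theorem for the optimal selection process for monotone subsequences of maximum expected length. {\it Stochastic Process. Appl.} {\bf 114}, 287--311.

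\bibitem{CFW} E.G. Coffman, L. Flatto and R.R. Weber (1987). Optimal selection of stochastic intervals under a sum constraint. {\it Adv. Appl. Probab.} {\bf 19}, 454--473.

\bibitem{GS1} A. Gnedin and A. Seksenbayev (2021). Asymptotics and renewal approximation in the online selection of increasing subsequence. {\it Bernoulli} {\bf 27}, 1851--1869. Section numbers refer to arXiv:1904.11213.

\bibitem{GS2} A. Gnedin and A. Seksenbayev (2020). Diffusion approximations in the online increasing subsequence problem. arXiv:2001.02249.

\bibitem{GS3} A. Gnedin and A. Seksenbayev (2020). Diffusion limits in the online subsequence selection problems. {\it AofA 2020}, LIPIcs {\bf 159}, 14:1--14:15.

\bibitem{JS} J. Jacod and A.N. Shiryaev (2003). {\it Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

\bibitem{PTW} G. Pang, R. Talreja and W. Whitt (2007). Martingale proofs of many-server heavy-traffic limits for Markovian queues. {\it Probab. Surveys} {\bf 4}, 193--267.

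\bibitem{SS} S.M. Samuels and J.M. Steele (1981). Optimal sequential selection of a monotone sequence from a random sample. {\it Ann. Probab.} {\bf 9}, 937--947.

\end{thebibliography}
\end{document}
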